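\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\title{Beyond the generalized packing--covering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfarano, Marino, Neri and Trombetti recently showed, with the help of a computer, that the generalized Hamming weights and generalized covering radii of a linear code $\C$ satisfy $d_t(\C)\le2R_t(\C)+2$. We prove $d_t(\C)\le2R_t(\C)+1$ for all finite fields and all admissible orders, without a computer. We then show that the factor $2$ is optimal only for $t=1$: for $t\ge2$ the bound can be lowered by $(R_t(\C)-t)/10$, up to an absolute additive constant. We also prove $d_t(\C)\le(1.3+3/\sqrt t)R_t(\C)+t$. The main tools are a sphere-packing bound for generalized weights that is linear in the order, and a greedy argument on coset leaders.
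\end{abstract}

\section{Introduction}

A linear code with covering radius $R$ has minimum distance at most $2R+1$. Perfect codes attain this bound, and the binary repetition codes of odd length do so for arbitrarily large $R$. This paper studies the corresponding inequality for the higher-order versions of the two parameters.

The \emph{$t$-th generalized Hamming weight} $d_t(\C)$ of Wei~\cite{Wei} is the least number of coordinates that support $t$ independent codewords of $\C$. The \emph{$t$-th generalized covering radius} $R_t(\C)$ of Elimelech, Firer and Schwartz~\cite{EFS} is the least $r$ such that any $t$ vectors can be turned into codewords by changes in a common set of at most $r$ coordinates. The \emph{generalized packing--covering conjecture} of~\cite{EFS} predicted that $d_t(\C)\le2R_t(\C)+2$.

Yu and Schwartz~\cite{YS} confirmed this for $t=2$ and for rates up to $3/5$, among other cases, and Essayag and Zabokritskiy~\cite{EZ} for redundancy up to $14$. Alfarano, Marino, Neri and Trombetti~\cite{AMNT} then proved the whole conjecture, by reducing it to about three million computer checks of parameter tuples. To our knowledge, theirs is the best bound available for arbitrary linear codes. The inequality $d_t(\C)\le2R_t(\C)+1$ has been obtained under extra hypotheses, notably $R_t(\C)=t$ \cite[Lemma~6]{YS} and $q\ge R_t(\C)$ \cite[Theorem~1.2]{EZ}.

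We remove these hypotheses, and we lower the leading coefficient for every order $t\ge2$. Let
$$
\kappa:=\max_{y>0}\Bigl(1+\frac1y\Bigr)(1-\e^{-y})=1.2984\ldots
$$

\begin{mainthm}\label{thm:main}
Let $\C$ be an $[n,k]_q$ linear code, let $1\le t\le\min\{k,n-k\}$, and put $r:=R_t(\C)$. Then:
\begin{enumerate}[label=(\arabic*)]
\item $d_t(\C)\le2r+1$;
\item $d_t(\C)\le\bigl(\kappa+3/\sqrt t\,\bigr)r+t$;
\item if $t\ge2$, then $d_t(\C)\le2r-\frac1{10}(r-t)+c$, where $c$ is an absolute constant.
\end{enumerate}
\end{mainthm}

Part~(1) is attained for $t=1,2,3$. Part~(3) fails for $t=1$, and $r-t$ cannot be replaced in it by $r$; see Remark~\ref{rem:sharp}. The constant $c$ given by our proof is very large, and we do not compute it.

\subsection*{Outline of the proof}

We take over the framework of~\cite{AMNT}: a small covering radius forces a code to be long, and in a long code one finds subcodes with small support by counting vectors in Hamming balls and puncturing repeatedly. We use neither the main theorem of~\cite{AMNT} nor its computations. Two tools take their place.

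\begin{itemize}
\item \emph{A stronger Hamming-ball bound.} If $d_s>(s+1)\ell$, then a coset contains at most $q^{s-1}$ vectors of weight at most $\ell$. This is the estimate of \cite[Lemma~13]{YS}, on which~\cite{AMNT} relies. Theorem~\ref{thm:ball} shows that the average over all cosets is at most $sq/2$.
\item \emph{A coset-leader criterion.} Lemma~\ref{lem:leader} deduces part~(1) from the existence of $r+1$ well-spread vectors in $\Fq^t$. The idea of testing the covering property on an auxiliary code is due to~\cite{EZ}. Their criterion needs an MDS code in order to give $2r+1$. Ours combines several subcodes of dimension less than $t$, and so needs much less.
\end{itemize}

The tools are developed in Section~\ref{sec:tools} and applied as follows.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*,align=left]
\item \emph{Orders $t\le4$.} The vertices of a cube supply the vectors for the coset-leader criterion over any field; see Proposition~\ref{prop:small}.
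\item \emph{Orders $t\ge5$.} At most two counting steps bound the length of a code with $d_t\ge2r+2$ and contradict the covering bound. This gives part~(1); see Theorem~\ref{thm:one}.
\item \emph{The leading coefficient.} About $\sqrt t$ puncturing steps give part~(2); see Theorem~\ref{thm:kappa}. For part~(3) we also treat fixed orders and small gaps $r-t$; see Propositions~\ref{prop:fixed} and~\ref{prop:gap}.
\end{enumerate}

\section{Preliminaries}

This section fixes the notation and derives the lower bounds on the length that we need.

\begin{notation}
Throughout, $\C$ is an $[n,k]_q$ linear code with redundancy $\rho:=n-k$, and $h_1,\ldots,h_n\in\Fq^\rho$ are the columns of a parity-check matrix of $\C$. Zero and repeated columns are permitted. For $I\subseteq[n]:=\{1,\ldots,n\}$, let $\spn I$ be the span of $\{h_i:i\in I\}$, let $\rk(I):=\dim\spn I$, and let $\eta(I):=|I|-\rk(I)$ be the \textbf{nullity} of $I$. We write $\vol_Q(N,\ell):=\sum_{i=0}^{\ell}\binom Ni(Q-1)^i$.
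\end{notation}

\subsection{Generalized Hamming weights and covering radii}

The codewords supported in $I$ form a space of dimension $\eta(I)$. Hence, for $0\le s\le k$, the \textbf{generalized Hamming weight} is $d_s(\C)=\min\{|I|:\eta(I)\ge s\}$, with $d_0(\C)=0$. Keeping a basis of $I$ and $s$ further elements shows that
\begin{equation}\label{eq:rank}
\eta(I)\ge s\quad\Longrightarrow\quad d_s(\C)\le\rk(I)+s.
\end{equation}
For $I=[n]$ this is the \emph{generalized Singleton bound} $d_s(\C)\le\rho+s$ of~\cite{Wei}.

The support of a matrix $V\in\Fq^{t\times n}$ is the set of positions of its nonzero columns, and $\wt(V):=|\supp(V)|$. Let $\C^t$ be the space of $t\times n$ matrices whose rows lie in $\C$. A \textbf{leader} is a matrix of least weight in its coset of $\C^t$, and the \textbf{generalized covering radius} $R_t(\C)$ is the largest weight of a leader. Equivalently, it is the least $r$ such that each $t$-dimensional subspace of $\Fq^\rho$ lies in some $\spn I$ with $|I|\le r$; see~\cite{EFS}.

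From now on $1\le t\le\min\{k,\rho\}$ and $r:=R_t(\C)$, so that $t\le r\le\rho$. We set
$$
a:=r-t,\qquad x:=\frac{t(\rho-r)}r,\qquad\theta:=(r!)^{1/r}.
$$
In particular, $\rho=r(1+x/t)$.

\subsection{The covering bound}

Each of the $q^{t\rho}$ cosets of $\C^t$ contains a matrix of weight at most $r$. This gives the ball-covering bound of~\cite{EFS},
\begin{equation}\label{eq:cover}
\vol_{q^t}(n,r)\ge q^{t\rho}.
\end{equation}
We use it in a slightly sharper form than~\cite{AMNT} does.

\begin{lemma}\label{lem:length}
We have
\begin{equation}\label{eq:length}
n\ge\theta q^x+\frac{r-1}2.
\end{equation}
If $r\ge6$, then $\theta\ge(r+2.1)/\e$. If $x\ge9$, then $k-t\ge rq^x/3$.
\end{lemma}

\begin{proof}
As $\vol_Q(n,r)\le\binom nrQ^r$, \eqref{eq:cover} gives $\binom nr\ge q^{xr}$. The AM--GM inequality gives $r!\binom nr\le(n-\frac{r-1}2)^r$, and \eqref{eq:length} follows.

By Stirling's bound $r!\ge\sqrt{2\pi r}(r/\e)^r$, the second claim follows from $(1+2.1/r)^r\le\sqrt{2\pi r}$. The left side increases to $\e^{2.1}<\sqrt{22\pi}$, which settles $r\ge11$. At $r=6,7,10$ it is less than $6.1$, $6.3$, $6.8$, and these numbers are less than $\sqrt{12\pi}$, $\sqrt{14\pi}$, $\sqrt{16\pi}$, respectively. This settles $6\le r\le10$.

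Finally, $\theta>r/\e$ and $\rho+t\le r(2+x)$. Thus $k-t>r(q^x/\e-2-x)$, which is at least $rq^x/3$ when $x\ge9$.
\end{proof}

We also record the inequality $\e^z\ge\e z$ at $z=(1+y)\ln2$:
\begin{equation}\label{eq:tangent}
2^y\ge\frac{\e\ln2}2(1+y)\qquad\text{for all real }y.
\end{equation}

\section{Subcodes with small support}\label{sec:tools}

We first recall how generalized weights behave under puncturing, and then prove the two tools described in the outline.

\subsection{Puncturing}

The next lemma combines two statements from \cite[Section~3.3]{AMNT}. It applies to any linear code.

\begin{lemma}\label{lem:puncture}
Let $s,w$ be integers with $0\le s\le k$ and $d_s(\C)\le w\le\rho+s$. Then $\C$ can be punctured to a code $\D$ of length $n-w$, dimension $k-s$ and redundancy $\rho-w+s$ such that
$$
d_{s+j}(\C)\le w+d_j(\D)\qquad(0\le j\le k-s).
$$
\end{lemma}

\begin{proof}
A smallest set of nullity at least $s$ has nullity exactly $s$. Since $w-s\le\rho$, we can add columns that raise its rank until it has size $w$. Puncturing on the resulting set has a kernel of dimension $s$, and a $j$-dimensional subcode of the image lifts to an $(s+j)$-dimensional subcode of $\C$.
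\end{proof}

We call this operation \textbf{$(s,w)$-puncturing}. For $s=0$ it is available for every $0\le w\le\rho$.

\subsection{A Hamming-ball bound that is linear in the order}

Volume bounds for generalized weights go back to Cohen, Litsyn and Z\'emor~\cite{CLZ}. Under the hypothesis of the next theorem, \cite[Lemma~13]{YS} gives $\vol_q(N,\ell)\le q^{m+s-1}$, by bounding the affine dimension of the set of light vectors in a coset. We first puncture away the subcodes with very small support. After that, the light vectors in a coset turn out to be nearly affinely independent.

\begin{theorem}\label{thm:ball}
Let $\D$ be an $[N,N-m]_q$ code, let $1\le s\le N-m$, and let $\ell\ge1$ be an integer. If $d_s(\D)>(s+1)\ell$, then
$$
\vol_q(N,\ell)\le\frac s2\,q^{m+1}.
$$
\end{theorem}

\begin{proof}
We argue by induction on $s$. The base $s=1$ falls under Case~2.

\medskip\noindent\textbf{Case 1: $d_j(\D)\le j\ell$ for some $1\le j<s$.}
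The Singleton bound gives $m>s(\ell-1)$, so $(j,j\ell)$-puncturing is available. The punctured code has $d_{s-j}>(s-j+1)\ell$, and by induction
$$
\vol_q(N-j\ell,\ell)\le\frac{s-j}2\,q^{m+1-j(\ell-1)}.
$$
Since $N>(s+1)\ell$, we have $(N-i)/(N-j\ell-i)\le s/(s-j)$ for $0\le i<\ell$. Comparing the volumes term by term, we get
$$
\vol_q(N,\ell)\le\Bigl(\frac s{s-j}\Bigr)^{\ell}\vol_q(N-j\ell,\ell)
\le\frac s2\,q^{m+1}\Bigl(\frac s{(s-j)q^j}\Bigr)^{\ell-1}.
$$
The claim follows from $s/(s-j)\le j+1\le q^j$.

\medskip\noindent\textbf{Case 2: $d_j(\D)>j\ell$ for all $1\le j<s$.}
Let $L$ be the set of vectors of weight at most $\ell$ in a fixed coset of $\D$. It suffices to show that $|L|\le sq/2$.

Take $p$ affinely independent elements of $L$, and let $U$ be the union of their supports. Their differences span a $(p-1)$-dimensional subcode supported in $U$, and $|U|\le p\ell$. So $p=s+1$ is impossible, and hence $p\le s$. If $p\ge3$, then $|U|>(p-1)\ell$, and at least $2|U|-p\ell>\ell$ coordinates lie in exactly one of the $p$ supports. Consequently:
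\begin{itemize}
\item[$(*)$] No element of $L$ is a combination, with all coefficients nonzero, of three or more affinely independent elements of $L$.
\end{itemize}

Now let $v_1,\ldots,v_p$ be a maximal affinely independent subset of $L$. By $(*)$, every other element of $L$ lies on an affine line $v_iv_j$. Two lines that carry such extra elements cannot share an index. Indeed, if $w\in v_1v_2$ and $w'\in v_1v_3$ are extra elements, then $w'$ is a combination of the affinely independent vectors $w,v_2,v_3$ with three nonzero coefficients, against $(*)$. So there are at most $p/2$ such lines, and
$|L|\le p+\frac p2(q-2)\le sq/2$.
\end{proof}

The radii $1$ and $2$ will be used in the following form.

\begin{corollary}\label{cor:small-radii}
Let $\D$ be an $[N,N-m]_q$ code and let $1\le s\le N-m$.
\begin{enumerate}[label=(\alph*)]
\item If $d_s(\D)>s+1$, then $N\le s(q^m-1)$.
\item If $N^2\ge4sq^{m-1}$, then $d_s(\D)\le2s+2$.
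\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $m\ge2$, and every one-dimensional subspace of $\Fq^m$ contains at most $s$ parity-check columns. In (b) we may assume $N\ge3$. Then $\vol_q(N,2)>N^2q^2/8$: for $q=2$ the volume is $1+N(N+1)/2$, and for $q\ge3$ we have $\binom N2(q-1)^2\ge4N^2q^2/27$. Now apply Theorem~\ref{thm:ball}.
\end{proof}

\subsection{A coset-leader criterion}

We build a leader one prescribed column at a time. When this is no longer possible, every unused coordinate lies in the support of a subcode that we can control.

\begin{lemma}\label{lem:leader}
Suppose that there are nonzero vectors $y_1,\ldots,y_{r+1}\in\Fq^t$ such that, for $1\le u<t$, every $u$-dimensional subspace contains at most
$$
u+\frac{r+1-t}{t-u+1}
$$
of them, counted with multiplicity. Then $d_t(\C)\le2r+1$.
\end{lemma}

\begin{proof}
Let $p\ge0$ be maximal such that some leader $V$ has exactly the nonzero columns $y_1,\ldots,y_p$, in any positions. Then $p\le r$. The set $J:=\supp(V)$ has rank $p$. Otherwise a nonzero codeword is supported in $J$, and subtracting multiples of it from the rows of $V$ would clear a column.

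Fix $i\notin J$, and let $V'$ be obtained from $V$ by putting $y_{p+1}$ in position $i$. This is not a leader, so $\wt(V'-Z)\le p$ for some $Z\in\C^t$. Let $S_i:=\supp(Z)$, and let $u_i$ be the rank of the matrix $Z$, so that $\eta(S_i)\ge u_i$. We have $i\in S_i$, since otherwise $\wt(V-Z)\le p-1$. Let $z$ be the number of positions of $J\cup\{i\}$ at which $Z$ and $V'$ agree. Then
$$
p\ge\wt(V'-Z)=(p+1-z)+(|S_i\setminus J|-1),
$$
and so $|S_i\setminus J|\le z$.

If $u_i=t$ for some $i$, then $d_t(\C)\le p+z\le2r+1$. We may therefore assume that $u:=\max_iu_i<t$. The $z$ agreeing columns are among the $y_j$ and lie in the column space of $Z$. The hypothesis thus gives
\begin{equation}\label{eq:increment}
\rk(J\cup S_i)-\rk(J)\le z-u_i\le\frac{r+1-t}{t-u+1}\qquad\text{for every }i\notin J.
\end{equation}

Start from $F:=J\cup S_i$ with $u_i=u$. While $\eta(F)<t$ we have $F\ne[n]$, because $t\le k$. Choose $i\notin F$ and add $S_i$ to $F$. This raises the nullity, since $S_i$ supports a codeword that is nonzero at $i$. We reach $\eta(F)\ge t$ using at most $t-u+1$ sets $S_i$ in total. By \eqref{eq:increment}, $\rk(F)\le r+(r+1-t)$, and \eqref{eq:rank} completes the proof.
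\end{proof}

\section{Putative codes with $d_t\ge2R_t+2$}

In this section we prove part~(1) of Theorem~\ref{thm:main}. Small orders are settled by Lemma~\ref{lem:leader}. For the others we bound the length of a counterexample from above and compare with \eqref{eq:length}.

\subsection{The case $t\le4$}

\begin{proposition}\label{prop:small}
If $t\le4$ or $r=t$, then $d_t(\C)\le2r+1$.
\end{proposition}

\begin{proof}
We exhibit $N:=r+1$ vectors as in Lemma~\ref{lem:leader}. For $t=1$ there is no condition. For $r=t$, a case known from~\cite{YS}, take the unit vectors and their sum. In the remaining cases $N\ge t+2$, and the bounds to be respected are
$$
\begin{array}{c|ccc}
&u=1&u=2&u=3\\\hline
t=2&N/2&&\\
t=3&N/3&(N+1)/2&\\
t=4&N/4&(N+2)/3&(N+2)/2.
\end{array}
$$
As in \cite[Corollary~3.2]{EZ}, we use the cube $K:=\{1\}\times\{0,1\}^{t-1}$. A point of an affine subspace of dimension $j$ is determined by $j$ suitable coordinates, so such a subspace contains at most $2^j$ vectors with entries in $\{0,1\}$. In particular, a $u$-dimensional linear subspace contains at most $2^{u-1}$ points of $K$. For $t=4$ and $N\in\{6,7\}$, any $N$ distinct points of $K$ will therefore do.

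Otherwise $N=2^{t-1}\alpha+\beta$ with $\alpha\ge1$ and $0\le\beta<2^{t-1}$. Take $\alpha$ copies of $K$, together with $\beta$ distinct nonzero vectors of $\{0\}\times\{0,1\}^{t-1}$, choosing unit vectors first. A one-dimensional subspace contains at most $\alpha\le N/t$ of our vectors. The hyperplane $\{0\}\times\Fq^{t-1}$ contains $\beta<N/2$ of them. For $t=3$, any other hyperplane contains at most $2\alpha+\min\{\beta,1\}\le(N+1)/2$.

For $t=4$, a two-dimensional subspace contains at most $\min\{3,1+\beta/2\}$ of the last $\beta$ vectors. Hence any other hyperplane contains at most $4\alpha+1+\beta/2=(N+2)/2$ vectors in all. Finally, a two-dimensional subspace contains at most $\max\{3,2\alpha+1\}\le(N+2)/3$ vectors in all.
\end{proof}

\subsection{Upper bounds on the length}

Until the end of the proof of Proposition~\ref{prop:high}, we assume that
\begin{equation}\label{eq:failure}
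t\ge5,\qquad a\ge1,\qquad d_t(\C)\ge2r+2.
\end{equation}
Then $r\ge6$, so $\theta\ge(r+2.1)/\e$. Set
$$
g:=\rho-2r+t,\qquad\Theta:=\theta q^{x-g}.
$$
The Singleton bound gives $g\ge2$. Since $x=t(g+a)/r$, we have
\begin{equation}\label{eq:xg}
x-g=\frac{a(t-g)}r,\qquad x-t=\frac{t(g-t)}r.
\end{equation}

\begin{lemma}\label{lem:upper}
Under \eqref{eq:failure}, the following hold for integers $j$ and $\ell$.
\begin{enumerate}[label=(\alph*)]
\item If $1\le j\le t$ and $d_{t-j}(\C)\le2r-j$, then
\begin{equation}\label{eq:last}
q^g(\Theta-j)\le\frac{3r+1}2-2j.
\end{equation}
\item If $1\le j<t$ and $n-2a-j+2\ge2\sqrt{(t-j)q^{g+t-j+1}}$, then $d_{t-j}(\C)\le2r-j$.
\item If $\ell\ge1$ and $(t+1)\ell\le2r+1$, then
\begin{equation}\label{eq:single}
(n-2r+\ell t)^\ell\Bigl(1-\frac1q\Bigr)^{\ell}\le\frac t2\,\ell!\,q^{\ell x-(g-t)(\ell t-r)/r}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
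(a) By $(t-j,2r-j)$-puncturing we get a code of length $n-2r+j$ and redundancy $g$ with $d_j\ge j+2$. Corollary~\ref{cor:small-radii}(a) gives $n\le2r-2j+jq^g$. Now use \eqref{eq:length}.

(b) Put $s:=t-j$. By $(0,2a+j-2)$-puncturing we get a code of length $n-2a-j+2$ and redundancy $g+s+2$. It has $d_s\le2s+2$ by Corollary~\ref{cor:small-radii}(b), and $(2a+j-2)+(2s+2)=2r-j$.

(c) Put $w:=2r+1-(t+1)\ell$. By $(0,w)$-puncturing and Theorem~\ref{thm:ball},
$$
\frac{(n-w-\ell+1)^\ell}{\ell!}(q-1)^\ell\le\vol_q(n-w,\ell)\le\frac t2\,q^{g+(\ell-1)t+\ell}.
$$
Here $n-w-\ell+1=n-2r+\ell t>0$, and \eqref{eq:xg} gives $g+(\ell-1)t=\ell x-(g-t)(\ell t-r)/r$.
\end{proof}

\subsection{The case $t\ge5$ and $\rho\le2r$}

\begin{proposition}\label{prop:low}
No code satisfies \eqref{eq:failure} with $\rho\le2r$.
\end{proposition}

\begin{proof}
Put $u:=t-g\ge0$, so that $r=u+g+a$. By \eqref{eq:xg}, \eqref{eq:tangent} and $\ln2>2/3$,
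\begin{equation}\label{eq:Theta}
\Theta\ge\frac{r+2}{\e}\,2^{au/r}>\frac13\Bigl(r+2+au+\frac{2au}r\Bigr).
\end{equation}
We find a value of $j$ to which Lemma~\ref{lem:upper}(a) applies, and show that \eqref{eq:last} fails.

\medskip\noindent\textbf{Case 1: $a=1$.}
Let $j:=\lfloor r/3\rfloor$. Since $\rho>r$, there is a set $J$ with $|J|=\rk(J)=r+1=t+2$. Split it into three nonempty parts of size at most $j+1$. Let $T$ be the kernel of the linear map $\spn J\to\Fq^2$ that sends the columns in the three parts to $(1,0)$, $(0,1)$ and $(1,1)$. Then $\dim T=t$, so $T\subseteq\spn I$ for some $I$ with $|I|\le r$.

If $I\cap J=\emptyset$, then $\eta(I\cup J)\ge t$, against \eqref{eq:failure}. If $I$ meets two parts, then $\spn J\subseteq\spn I$, which is impossible. So $I$ meets exactly one part. For $i\in I\cap J$ the space $T+\Fq h_i\subseteq\spn I$ has dimension $r$, whence $|I|=r$ and $\spn I\subseteq\spn J$. Thus $I\cup J$ has rank $r+1$ and nullity $|I\setminus J|\ge t-j$. By \eqref{eq:rank}, $d_{t-j}(\C)\le2r-j$.

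Hence \eqref{eq:last} holds. As $q^g>2$, it remains true when $j$ is increased to $r/3$, and \eqref{eq:Theta} then gives
$$
2^{g+1}(u+2)<5r+3=5u+5g+8.
$$
This is false for $g=2$, where $u\ge3$. It is false for $g\ge3$ because $2^{g+2}\ge5g+8$.

\medskip\noindent\textbf{Case 2: $a\ge2$.}
Let $j:=u+2$, so that $t-j=g-2$. If $g=2$, then $d_{t-j}(\C)=0\le2r-j$. If $g\ge3$, then \eqref{eq:length} and \eqref{eq:Theta} give
$$
\frac{n-2a-u}{q^g}\ge\Theta-\frac{2a+u}8\ge\frac{g+2}3+\frac a{12}\ge\frac{g-2}3+\frac32\ge\sqrt{2(g-2)},
$$
and Lemma~\ref{lem:upper}(b) gives $d_{t-j}(\C)\le2r-j$. So \eqref{eq:last} holds in both cases. Since $u\ge5-g$, its right side is at most
\begin{equation}\label{eq:rhs}
2g-3+\tfrac32(a-2).
\end{equation}
On the other hand, \eqref{eq:Theta} gives
$$
3(\Theta-j)>(g-2)+(a-2)(u+1)+\frac{2au}r.
$$
If $g\ge4$, the left side of \eqref{eq:last} therefore exceeds $\frac{16}3\bigl((g-2)+(a-2)\bigr)$. If $g\in\{2,3\}$, then $u\ge2$ and $2au/r\ge2a(t-3)/(t+a)\ge8/7$, so it exceeds $\frac{2^g}3\bigl(g-1+3(a-2)\bigr)$. Both quantities are larger than \eqref{eq:rhs}, a contradiction.
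\end{proof}

\subsection{The case $t\ge5$ and $\rho>2r$}

\begin{proposition}\label{prop:high}
No code satisfies \eqref{eq:failure} with $\rho>2r$.
\end{proposition}

\begin{proof}
Now $g\ge t+1$ and $x>t$. In the first two cases below $r<2t$, and we put $v:=(t-a)/r\in(0,1)$. Then
\begin{equation}\label{eq:v}
1+v=\frac{2t}r,\qquad 2x=g+t+(g-t)v,\qquad n-2a\ge\theta q^x-(t-1),
\end{equation}
by \eqref{eq:xg}, \eqref{eq:length} and $a\le t-1$.

\medskip\noindent\textbf{Case 1: $r<2t$, and $q\ge3$ or $g\ge t+3$.}
Taking square roots in \eqref{eq:single} with $\ell=2$, we get
$$
\bigl(\theta-(t-1)q^{-x}\bigr)\cdot\Bigl(1-\frac1q\Bigr)q^{(g-t)v/2}\le\sqrt t.
$$
The expression after the dot is at least $\frac12\,8^{v/2}\ge\frac12\e^v$ if $q=2$, and at least $\frac23(1+\frac v2)$ if $q\ge3$. In both cases it is at least $(1+v)/2=t/r$. Also $q^x\ge2^{t+3/2}$, by \eqref{eq:xg} if $q=2$ and by $q^x\ge3^t$ otherwise. Hence $(t-1)q^{-x}<0.045$, and the first factor is at least $(r+1.97)/\e$. It follows that
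$$
\sqrt t\,\Bigl(1+\frac{1.97}{2t-1}\Bigr)\le\e.
$$
But the left side exceeds $2.72$ for $t=5,6,7$, and $\sqrt t>\e$ for $t\ge8$.

\medskip\noindent\textbf{Case 2: $r<2t$, $q=2$ and $g\in\{t+1,t+2\}$.}
By \eqref{eq:v}, we have $2x\ge g+t$ and
$$
\frac{n-2a}{2^x}\ge\theta-\frac18\ge\frac{t+2}{\e}\ge\frac{4\sqrt{t-2}}{\e}>\sqrt{2(t-2)}.
$$
So parts (b) and (a) of Lemma~\ref{lem:upper} apply with $j=2$, and give
\begin{equation}\label{eq:binary}
2^g(\Theta-2)\le\frac{3r-7}2\le3t-5.
\end{equation}
Now $x-g\ge-2a/r=v-1$, so \eqref{eq:tangent} yields
$$
\Theta\ge\theta\,2^{v-1}\ge\frac{\ln2}2\,t\Bigl(1+\frac{2.1}r\Bigr)>\frac{\ln2}2(t+1.05).
$$
Thus $\Theta>2.4$ if $t\ge6$, and $\Theta>2.09$ if $t=5$ and $g=7$. If $t=5$ and $g=6$, the first inequality gains a factor $2^{a/r}\ge2^{1/6}$, and $\Theta>2.3$. Each of these estimates contradicts \eqref{eq:binary}.

\medskip\noindent\textbf{Case 3: $r\ge2t$.}
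Let $\ell:=\lfloor r/t\rfloor+1\ge3$, so that $(\ell-1)t\le r<\ell t$. Then $2r+1-(t+1)\ell\ge(\ell-2)(t-1)-1\ge0$, and \eqref{eq:single} holds. For real $z\ge(\ell-1)t$ put
$$
\beta(z):=\frac{z+2.1}{\e}-\frac{3z+1-2\ell t}{64}.
$$
In this range $3z+1-2\ell t>0$, the slope of $\beta$ exceeds $0.32$, and
$$
\beta_0:=\beta((\ell-1)t)>0.352\,\ell t-0.322\,t+0.75>0.
$$
Since $q^x\ge32$, \eqref{eq:length} gives $n-2r+\ell t\ge\beta(r)q^x$. Using $q\ge2$ and $g-t\ge1$ in \eqref{eq:single}, we obtain
$$
\bigl(\beta(r)\,2^{t/r}\bigr)^\ell\le t\,\ell!\,2^\ell.
$$
The logarithmic derivative of $\beta(z)2^{t/z}$ is at least $0.86/(z+2.1)-0.35/z>0$. We may therefore replace $r$ by $(\ell-1)t$, which gives
$$
\beta_0^\ell\le t\,\ell!\,2^{\ell-\ell/(\ell-1)}.
$$
For $\ell=3$ this implies $(0.734\,t+0.75)^3\le17t$. For $\ell\ge4$ we have $\ell!\le(5\ell/9)^\ell$ by induction, and $0.9\beta_0/\ell>0.24\,t+0.16>1$, so it implies $(0.24\,t+0.16)^4\le t/2$. Both inequalities fail at $t=5$, as $4.42^3>86$ and $1.36^4>3$. They also fail for $t>5$, since in each the ratio of the left side to the right side increases.
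\end{proof}

Propositions~\ref{prop:small}, \ref{prop:low} and~\ref{prop:high} cover all parameters, so we have proved the following.

\begin{theorem}\label{thm:one}
Every $[n,k]_q$ linear code $\C$ satisfies $d_t(\C)\le2R_t(\C)+1$ for $1\le t\le\min\{k,n-k\}$.
\end{theorem}

\section{Reduction of the factor $2$}

Puncturing lowers the redundancy, and so it lowers the radius needed at the next step. In~\cite{AMNT} this effect is used to reach $2r+2$. Here we measure the whole gain.

\subsection{Successive puncturing}

Write $t=s_1+\cdots+s_K$ with positive integers $s_i$. Let $\xi\ge\max_i(s_i+1)$ be real, and put $p_i:=(s_i+1)/\xi$. Starting from $\C_0:=\C$, let $\C_i$ be obtained from $\C_{i-1}$ by $(s_i,d_{s_i}(\C_{i-1}))$-puncturing. Denote its length and redundancy by $n_i$ and $\rho_i$, so that $n_i\ge k-t+\rho_i$. Put $\ell_i:=\lfloor\rho_{i-1}/\xi\rfloor+1$, and call step $i$ \textbf{good} if
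$$
\vol_q(n_{i-1},\ell_i)\ge\frac{s_i}2\,q^{\xi\ell_i+1}.
$$

\begin{lemma}\label{lem:iterate}
If step $i$ is good, then $\rho_i\ge(1-p_i)\rho_{i-1}-1$. If all steps are good, then
$$
d_t(\C)\le fr+t+K,\qquad\text{where}\quad f:=\Bigl(1+\frac xt\Bigr)\Bigl(1-\prod_{i=1}^K(1-p_i)\Bigr).
$$
\end{lemma}

\begin{proof}
Since $\xi\ell_i>\rho_{i-1}$, Theorem~\ref{thm:ball} gives
$\rho_{i-1}-\rho_i=d_{s_i}(\C_{i-1})-s_i\le(s_i+1)\ell_i-s_i\le p_i\rho_{i-1}+1$
at a good step. If all steps are good, then $\rho_K\ge\rho\prod_i(1-p_i)-K$. By Lemma~\ref{lem:puncture}, $d_t(\C)\le\sum_id_{s_i}(\C_{i-1})=t+\rho-\rho_K$, and the claim follows.
\end{proof}

\subsection{The case of large $t$}

The maximum defining $\kappa$ is attained at the positive root of $\e^y=1+y+y^2$, which lies in $(1.79,1.8)$, and it equals $1+y/(1+y+y^2)$. Hence $1.298<\kappa<1.299$.

\begin{theorem}\label{thm:kappa}
We have $d_t(\C)\le(\kappa+3/\sqrt t\,)r+t$.
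\end{theorem}

\begin{proof}
Suppose not. By Theorem~\ref{thm:one}, $(0.702-3/\sqrt t\,)r>t-1$, and so $t\ge19$ and $t<0.702\,r$. By the Singleton bound, $x>0.298\,t+3\sqrt t>18$.

Let $K:=\lfloor\sqrt t\rfloor$ and $s:=\lceil t/K\rceil\le K+2$. If $s=K+2$, then $t>K^2+K$ and $\sqrt t>K+\frac12$. Hence $K+s\le2\sqrt t+1$ in all cases. Split $t$ into $K$ positive parts $s_i\le s$, and take $\xi:=x\ge s+1$.

We have $\ell_i\le r(1/x+1/t)+1\le r/3$ and $s\le r/3$. By Lemma~\ref{lem:length}, $n_{i-1}-\ell_i+1\ge k-t\ge rq^x/3$. Therefore
$$
\vol_q(n_{i-1},\ell_i)\ge\frac{(r/3)^{\ell_i}}{\ell_i!}\,q^{x\ell_i}(q-1)\ge\frac r3\,q^{x\ell_i}\,\frac q2,
$$
and every step is good.

Put $P:=\sum_ip_i=(t+K)/x$. From $(1-p)\e^p\ge1-p^2$ for $p\in[0,1]$, we get
$$
\prod_i(1-p_i)\ge\e^{-P}\Bigl(1-\sum_ip_i^2\Bigr)\ge\e^{-P}\Bigl(1-\frac{(s+1)P}x\Bigr).
$$
Moreover, $1+x/t=1+1/P+K/(tP)$ and $(1+x/t)/x\le(1+P)/t$. Since $1-\e^{-P}\le P$, it follows that
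$$
f\le\kappa+\frac Kt+P(1+P)\e^{-P}\,\frac{s+1}t.
$$
The function $P(1+P)\e^{-P}$ is largest at $P=(1+\sqrt5)/2$, where it is less than $0.85$. As $K\le0.702\,Kr/t$, Lemma~\ref{lem:iterate} gives
$$
d_t(\C)\le\Bigl(\kappa+\frac{1.702\,K+0.85(s+1)}t\Bigr)r+t.
$$
The numerator is at most $2.552\sqrt t+1.7<3\sqrt t$, a contradiction.
\end{proof}

\subsection{The case of large $r$ for fixed $t\ge2$}

For small orders we need more accurate volume estimates. Put $\psi(z):=z^z/(z-1)^{z-1}$ for $z>1$, and note that $\psi(z)/z=(1+\frac1{z-1})^{z-1}$ is increasing. In terms of $\psi$, the standard entropy estimates read
\begin{equation}\label{eq:entropy}
\binom N\ell\ge\frac{\psi(N/\ell)^\ell}{\sqrt{8\ell}},\qquad
\vol_Q(N,\ell)\le\bigl((Q-1)\psi(N/\ell)\bigr)^\ell.
\end{equation}
The first holds for $0<\ell<N$ \cite[Chapter~10, Lemma~7]{MS}. The second holds for $0<\ell\le(1-1/Q)N$: it is the inequality $y^\ell\vol_Q(N,\ell)\le(1+(Q-1)y)^N$ at $y=\ell/((Q-1)(N-\ell))\le1$.

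\begin{proposition}\label{prop:fixed}
For every $t\ge2$ there is $r_0(t)$, independent of $q$, such that $d_t(\C)\le1.9\,r+t+2$ whenever $r\ge r_0(t)$.
\end{proposition}

\begin{proof}
By the Singleton bound we may assume $\rho>1.9\,r$, that is, $x>0.9\,t$. Then \eqref{eq:cover} and \eqref{eq:entropy} give
\begin{equation}\label{eq:psi}
\psi(n/r)\ge\frac{q^x}{1-q^{-t}}.
\end{equation}
Take $\xi:=x+0.94$. If $t=2$ and $\xi\ge4$, use the single part $s_1=2$. Otherwise use the two parts $s_1=\lfloor t/2\rfloor$ and $s_2=\lceil t/2\rceil$. Then $p_1\le3/4$, and $p_2\le1$ if there is a second part.

We claim that, for large $r$, step $i$ is good whenever $\rho_{i-1}\ge\rho/5$. Below, $o(1)$ is bounded by a function of $t$ and $r$ alone that tends to $0$ as $r\to\infty$. Write $N:=n_{i-1}$ and $\ell:=\ell_i$. Since $\rho/\xi\ge r/t$, we have $\ell\ge r/(5t)$ and $\ell=(1+o(1))\rho_{i-1}/\xi$. Also $N\ge k+\rho_{i-1}-t\ge(1-o(1))\,n\rho_{i-1}/\rho$, and
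$$
\frac{r\xi}\rho=\frac{t(x+0.94)}{t+x}\ge\lambda:=\frac{0.9\,t+0.94}{1.9}>1.
$$
Hence $N/\ell\ge(1-o(1))\lambda n/r$, and so $\psi(N/\ell)\ge(1-o(1))\lambda\psi(n/r)$. By \eqref{eq:psi} and $(1-q^{-1})/(1-q^{-t})\ge1/(2-2^{1-t})$,
$$
(q-1)\psi(N/\ell)\ge(1-o(1))\,\sigma\Bigl(\frac q2\Bigr)^{0.06}q^\xi,
\qquad\sigma:=\frac{2^{0.06}\lambda}{2-2^{1-t}}.
$$
Here $\sigma>1$: it exceeds $1.002$ for $t=2$ and $1.1$ for $t=3$, while $\lambda>2$ for $t\ge4$. By \eqref{eq:entropy}, for large $r$,
$$
\vol_q(N,\ell)\ge\frac{\bigl((1-o(1))\sigma\bigr)^\ell}{\sqrt{8\ell}}\Bigl(\frac q2\Bigr)^{0.06\,\ell}q^{\xi\ell}\ge t\,\frac q2\,q^{\xi\ell},
$$
which proves the claim. The first step is thus good, so $\rho_1\ge\rho/4-1\ge\rho/5$, and all steps are good.

By Lemma~\ref{lem:iterate}, it remains to show that $f\le1.9$. Let $t=2$. If $\xi\ge4$, then $f=1.5+1.59/\xi\le1.8975$. If $\xi<4$, then $f=2+0.12/\xi-2.12/\xi^2$, which increases on $(0,4]$ to $1.8975$.

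Now let $t\ge3$ and $P:=p_1+p_2=(t+2)/\xi\le2$. Then $p_1p_2\ge0.24\,P^2$, and so
$$
f\le(1-0.24P)\Bigl(1+P+\frac{2-0.94P}t\Bigr)\le\frac{(1-0.24P)(5+2.06P)}3<1.8.
$$
This completes the proof.
\end{proof}

\subsection{Small radius gaps}

When $r$ is close to $t$, balls of radius $2$ do not always suffice, since they spend two coordinates on each unit of nullity. A count of K\H{o}v\'ari--S\'os--Tur\'an type~\cite{KST} finds many translates of one triple of columns, and these spend only $3/2$.

\begin{proposition}\label{prop:gap}
If $t\ge100$ and $r\le3t/2$, then $d_t(\C)\le2r-a/10+14$.
\end{proposition}

\begin{proof}
If $x<9$, then $\rho<r+14$ and the Singleton bound suffices. So let $x\ge9$. By Lemma~\ref{lem:length}, all punctured codes below have length at least $k-t\ge tq^x/3$. Let $\D$ be a code of at least this length, with redundancy $m$, and let $1\le s\le\min\{t,\dim\D\}$. Then:
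\begin{enumerate}[label=(\roman*)]
\item if $m\le x-2$, then $d_s(\D)\le s+1$;
\item if $m\le2x$, then $d_s(\D)\le2s+2$;
\item if $m\le1.4\,x$ and $x\ge0.9\,t$, then $d_s(\D)\le1.5\,s+4$.
\end{enumerate}
Statements (i) and (ii) follow from Corollary~\ref{cor:small-radii}. For (iii), we may assume that no vector occurs more than $s$ times as a parity-check column of $\D$, since otherwise $d_s(\D)\le s+1$. There are then at least $q^x/3$ distinct columns. Choose three disjoint sets $A_1,A_2,A_3$ of them, each of size at least $q^x/10$. The map
$$
A_1\times A_2\times A_3\to\Fq^m\times\Fq^m,\qquad(y_1,y_2,y_3)\mapsto(y_2-y_1,\,y_3-y_1),
$$
has a fibre of size at least $q^{0.2x}/1000\ge2^{0.18t}/1000\ge t$. The triples in a fibre are pairwise disjoint. Any $p:=\lceil s/2\rceil+1$ of them consist of $3p$ columns of rank at most $p+2$, and so have nullity at least $s$. Now \eqref{eq:rank} gives (iii).

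If $x\le0.9\,t$, then $(0,\rho-\lfloor x-2\rfloor)$-puncturing and (i) give
$$
d_t(\C)\le\rho-x+t+4=r+t+\frac{ax}t+4\le2r-\frac a{10}+4.
$$

Otherwise, let $\D$ be obtained by $(0,w)$-puncturing with $w:=\max\{0,\rho-\lfloor2x\rfloor\}$. Its redundancy lies between $t$ and $2x$. Note that
$$
\rho-2x=2a+(t-a)\Bigl(1-\frac xt\Bigr)\qquad\text{and}\qquad t-a\ge a.
$$
If $x\ge1.1\,t$, then $w\le1.9\,a+1$, and (ii) gives $d_t(\C)\le w+2t+2\le2r-a/10+3$.

If $0.9\,t<x<1.1\,t$, then $w\le1.9\,a+0.1\,t+1$. Let $s:=\lceil0.7\,t\rceil\le t-2$. By (ii), we can apply $(s,2s+2)$-puncturing to $\D$. This leaves redundancy at most $2x-0.7\,t\le1.4\,x$, so (iii) gives
$$
d_t(\C)\le w+(2s+2)+1.5(t-s)+4\le1.9\,a+1.95\,t+8\le2r-\frac a{10}+8,
$$
as required.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Theorems~\ref{thm:one} and~\ref{thm:kappa}. Part~(3) states that $d_t(\C)\le1.9\,r+0.1\,t+c$. Fix $t_0\ge100$ with $\kappa+3/\sqrt{t_0}\le1.3$.

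Let $t\ge t_0$. If $r\le3t/2$, apply Proposition~\ref{prop:gap}. If $r\ge3t/2$, part~(2) gives $d_t(\C)\le1.3\,r+t\le1.9\,r+0.1\,t$.

Let $2\le t<t_0$. If $r\ge r_0(t)$, Proposition~\ref{prop:fixed} gives $d_t(\C)\le1.9\,r+t_0+2$. Otherwise part~(1) gives $d_t(\C)\le1.9\,r+r_0(t)+1$. Hence $c:=t_0+2+\max_{2\le t<t_0}r_0(t)$ works in all cases.
\end{proof}

\begin{remark}\label{rem:sharp}
Equality holds in part~(1) for perfect codes when $t=1$, and for the binary $[7,4]$ Hamming code when $t=2$, where $R_2=2$ and $d_2=5$. For $t=3$, take the binary $[9,5]$ code whose parity-check columns are the pairs $(y,z)$ with $y,z\in\F_2^2\setminus\{0\}$. Each hyperplane of $\F_2^4$ contains either three or five columns and is spanned by them, so $R_3=3$ and $d_3=7$. We do not know whether equality occurs for any $t\ge4$.

The binary repetition codes show that part~(3) fails for $t=1$. The direct sum of $t$ repetition codes of length $2$ has $R_t=t$ and $d_t=2t$, so the saving over $2r$ must stay bounded when $r=t$.

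Finally, a binary $[n,t]$ code with full support has $d_t=n$, and averaging over $\C^t$ gives $R_t\le(1-2^{-t})n$. For fixed $t\ge2$, the upper limit of $d_t/R_t$ as $R_t\to\infty$ therefore lies between $1/(1-2^{-t})$ and $\min\{1.9,\ \kappa+3/\sqrt t\,\}$. Its exact value remains open.
\end{remark}

\end{document}
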